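\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Ex}{\mathbb{E}}

\title{Lower Bounds for Maximum Weight Independent Set Circuits\\ Beyond Bounded Degree and Excluded Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An MWIS-circuit of a graph $G$ is a $(\max,+)$ circuit that maps vertex weights to the maximum weight of an independent set of $G$.
Korhonen (ICALP 2021) proved that if $G$ has treewidth $w$ and either has bounded degree or excludes a fixed minor, then its MWIS-circuits have $2^{\Omega(w)}$ gates.
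He left open whether this extends to graphs excluding a topological minor, and to graphs of bounded degeneracy.
We settle both questions.
If $G$ excludes $K_h$ as a topological minor, then every MWIS-circuit of $G$ has $2^{\Omega(w/h^4)}$ gates.
This is a case of a general bound, which also contains Korhonen's bound $2^{\Omega(w/d)}$ for maximum degree $d$.
In contrast, there are $2$-degenerate graphs with treewidth at least $w$ and MWIS-circuits of size $O(w^3)$.
For graphs having an induced minor with treewidth $w$ and maximum degree $d$, we improve the lower bound from $2^{\Omega(w/(d4^d))}$ to $2^{\Omega(w/d^2)}$, and we show that the new exponent is optimal up to a factor $\log d$.
\end{abstract}

\section{Introduction}
In this paper, we study the graphs on which pure dynamic programming for maximum weight independent set (MWIS) needs time exponential in treewidth.
The model is that of \emph{MWIS-circuits}~\cite{Kor21}.
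Such a circuit is built for one graph $G$, reads a weight for each vertex, and must output the maximum weight of an independent set of $G$ using only the operations $\max$ and $+$.
Dynamic programming over a tree decomposition of width $w$ gives an MWIS-circuit with $2^{O(w)}n^{O(1)}$ gates for an $n$-vertex graph~\cite{AP89}.

Korhonen~\cite{Kor21} showed that for many graphs nothing substantially better exists.
He proved the lower bound $2^{\Omega(w/d)}$ for every graph with treewidth $w$ and maximum degree $d$, and the lower bound $2^{\Omega(w/(d4^d))}$ for every graph having such a graph as an induced minor.
From the latter he derived the bound $2^{\Omega(w)}$ for graphs excluding a fixed minor.
He proposed extending the bound $2^{\Omega(w)}$ to graphs excluding a fixed topological minor, which include both of these classes, and raised the possibility that it holds for all graphs of bounded degeneracy.

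\subsection{Our Results}
We prove the first of these extensions and refute the second.
As in~\cite{Kor21}, the lower bounds are unconditional and apply to every graph satisfying their hypotheses.
All constants hidden in asymptotic notation are absolute unless stated otherwise.

\paragraph*{Sparse Graphs and Topological Minors}
Our main theorem replaces maximum degree by a condition on paths.

\begin{definition}
Let $q$ and $\rho$ be positive integers.
A graph $G$ is \emph{$(q,\rho)$-sparse} if for every $Z\subseteq V(G)$, every family of vertex-disjoint induced paths $P$ of $G\setminus Z$, each satisfying $|N(V(P))\cap Z|\ge q$, has at most $\rho|Z|$ members.
\end{definition}

\begin{theorem}\label{the:main}
Let $G$ be a $(q,\rho)$-sparse graph with treewidth $w$.
Every MWIS-circuit of $G$ has $2^{\Omega(w/(q^2\rho))}$ gates.
\end{theorem}

A graph with maximum degree $d$ is $(1,d)$-sparse, so the bound $2^{\Omega(w/d)}$ of~\cite{Kor21} is the case $q=1$.
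Larger values of $q$ allow vertices of arbitrarily high degree.

\begin{corollary}\label{cor:classes}
Let $G$ be a graph with treewidth $w$, and let $h\ge2$.
The number of gates in every MWIS-circuit of $G$ is
\begin{enumerate}
\item $2^{\Omega(w/h^4)}$ if $G$ excludes $K_h$ as a topological minor,
\item $2^{\Omega(w/(h^2\log h))}$ if $G$ excludes $K_h$ as a minor, and
\item $2^{\Omega(w)}$ if no two vertices of degree at least $3$ are adjacent in $G$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:classes} below, in the three cases $G$ is $(h,O(h^2))$-sparse, $(O(h\sqrt{\log h}),1)$-sparse, and $(3,2)$-sparse, respectively.
Apply Theorem~\ref{the:main}.
\end{proof}

The first item answers the question on topological minors.
The second makes the dependence on the excluded minor a small polynomial, without using the graph minor structure theorem.
The third applies to any graph once all of its edges are subdivided.
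In particular, it applies to subdivided hypercubes, for which we show that no induced minor of bounded degree retains a constant fraction of the treewidth.
No family where the bound $2^{\Omega(w)}$ is provable but the induced minor method does not apply was known in~\cite{Kor21}.

It follows that treewidth determines the optimal circuit size up to a polynomial whenever a topological minor is excluded.

\begin{corollary}\label{cor:auto}
For every fixed graph $H$ there is an algorithm that, given an $H$-topological-minor-free graph $G$, outputs an MWIS-circuit of $G$ in time $\tau^{O(1)}$, where $\tau$ is the minimum size of such a circuit.
The exponent depends on $H$.
\end{corollary}
\begin{proof}
Let $G$ have $n$ vertices and treewidth $w$.
Every vertex labels an input gate, so $n\le\tau$, and Corollary~\ref{cor:classes} gives $2^w\le\tau^{O(1)}$.
In time $2^{O(w)}n^{O(1)}$ we can find a tree decomposition of width $O(w)$~\cite{RS95} and write down the dynamic program over it~\cite{AP89}.
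\end{proof}

\paragraph*{Induced Minors}
Next we remove the exponential dependence on the degree from the induced minor bound of~\cite{Kor21}.

\begin{theorem}\label{the:minor}
Let $G$ be a graph having an induced minor with treewidth $w$ and maximum degree $d\ge1$.
Every MWIS-circuit of $G$ has $2^{\Omega(w/d^2)}$ gates.
\end{theorem}

One might expect the right exponent to be $w/d$, as it is for graphs that themselves have maximum degree $d$.
However, the second factor $d$ is necessary, up to a logarithm.

\begin{theorem}\label{the:tight}
For every $d\ge2$ there is a graph that has an induced minor with maximum degree less than $5d$ and treewidth $w=\Omega(d2^{d^2})$, and has an MWIS-circuit with $2^{O((w\log d)/d^2)}$ gates.
\end{theorem}

\paragraph*{Bounded Degeneracy}
Finally, we show that in graphs of bounded degeneracy large treewidth does not even force superpolynomial size.

\begin{theorem}\label{the:degen}
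For every $w\ge1$ there is a $2$-degenerate graph with treewidth at least $w$ that has an MWIS-circuit with $O(w^3)$ gates.
\end{theorem}

The vertices of degree at least $4$ in these graphs are pairwise non-adjacent, so the number $3$ in the last item of Corollary~\ref{cor:classes} cannot be increased.

\subsection{Techniques}
We start from the decomposition lemma of~\cite{Kor21}.
It turns a circuit with $\tau$ gates into $\tau$ balanced separators such that every independent set avoids one of them.
In bounded degree graphs, a random independent set hits all of these separators if they are large and few.
This fails when degrees are unbounded, because selecting one vertex can rule out an entire separator.

Our first step shows that in degenerate graphs such domination is the only obstacle.
A small circuit yields a balanced separator that, apart from a few vertices, is dominated by $O(\log\tau)$ vertices.
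The proof exposes a random independent set adaptively and does not use the Local Lemma.

In the second step we forbid the dominating vertices and repeat, obtaining $O(q^2)$ separators with disjoint dominating sets.
A random projection finds two large parts of a well-linked set such that every path between them crosses $2q$ of the separators.
If the treewidth is much larger than $q^2\rho\log\tau$, this gives too many disjoint paths with $q$ neighbors among the dominating vertices.

\subsection{Related Work}
Tropical circuits as a model of dynamic programming were developed by Jukna~\cite{Juk15}.
Bounds exponential in treewidth are known for DNNF representations of monotone CNFs of bounded degree and arity~\cite{ACMS20}.
Kluk and Nederlof~\cite{KN25} prove sharper tropical circuit lower bounds, for MWIS and for connectivity problems, on specially constructed graphs of given pathwidth.
Branching algorithms for MWIS on arbitrary graphs are described by neighbor-depth~\cite{BKR23}.
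We know of no earlier improvement of the bounds of~\cite{Kor21} that hold for every graph of a class.

The bound of~\cite{Kor21} for excluded minors relies on the linear grid theorem~\cite{DH08}, whose dependence on the excluded minor is now known to be polynomial~\cite{GSTW25}.
This route is not available for topological minors, since bounded degree expanders have no grid minor of side linear in their treewidth.

The closest precedent for our second step is the work of Dallard, Gollin, and Munaro~\cite{DGM26} on treewidth and Hadwiger number.
They also collect separators with disjoint dominating sets, apply a geometric separation theorem, and link the two resulting sets by paths, which gives a dense minor.
Their dominating sets have constant size, and they use the theorem of Arora, Rao, and Vazirani~\cite{ARV09}, which here would cost a factor $\sqrt{\log w}$ in the exponent.
We use a number of separators that does not depend on $w$, together with the elementary projection argument that is the starting point of~\cite{ARV09}.

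The exposure argument in our first step is in the spirit of the fingerprints of Kleitman and Winston~\cite{KW82}.
The counting argument for topological minors in Lemma~\ref{lem:classes} is from the literature on protrusion decompositions~\cite{KLP16}.
The graphs in Theorem~\ref{the:degen} are the simplest form of a construction of Pohoata~\cite{Poh14} and Davies~\cite{Dav22}.

\subsection{Organization}
Section~\ref{sec:preli} contains definitions, the properties of sparse graphs that we need, and a lemma on hitting vertex sets.
Theorems~\ref{the:main} and~\ref{the:minor} are proved in Section~\ref{sec:tw}, and Theorem~\ref{the:degen} in Section~\ref{sec:degen}.
Section~\ref{sec:opt} examines how far the lower bounds can be improved and proves Theorem~\ref{the:tight}.
Section~\ref{sec:disc} lists open problems.

\section{Preliminaries}\label{sec:preli}

\subsection{Graphs}
Graphs are finite and simple, $[n]=\{1,\ldots,n\}$, and logarithms have base $2$.
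For a vertex set $X$, we write $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$, and $N[X]=N(X)\cup X$.
A graph is \emph{$d$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $d$.
The edges of such a graph can be oriented so that all out-degrees are at most $d$.
A graph $H$ is a \emph{topological minor} of $G$ if some subdivision of $H$ is a subgraph of $G$.

An \emph{induced minor model} of $H$ in $G$ assigns to each $v\in V(H)$ a non-empty set $f(v)\subseteq V(G)$, called a \emph{cluster}.
The clusters are disjoint, each induces a connected graph, and distinct clusters $f(u)$ and $f(v)$ are joined by an edge exactly when $\{u,v\}\in E(H)$.
If such a model exists, then $H$ is an \emph{induced minor} of $G$.

A \emph{separation} of $G$ is a partition $(A,S,B)$ of $V(G)$, with empty parts allowed, that has no edge between $A$ and $B$.
It is \emph{$X$-balanced} if $|A\cap X|$ and $|B\cap X|$ are at most $2|X|/3$.
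A graph $G$ with treewidth $w$ has a $V(G)$-balanced separation with $|S|\le w+1$~\cite{RS86}.
A set $X$ is \emph{well-linked} if any two disjoint sets $X_1,X_2\subseteq X$ of equal size are joined by $|X_1|$ vertex-disjoint paths.
Subsets of well-linked sets are well-linked.

\begin{lemma}[\cite{Reed97}, see also~\cite{HW17}]\label{lem:linked}
A graph with treewidth $w$ has a well-linked set of size $w+1$.
\end{lemma}

\subsection{MWIS-Circuits}
A \emph{tropical circuit} is a directed acyclic graph of gates, one of which is the output.
An input gate holds a variable or the constant $0$, and every other gate computes the maximum or the sum of its two children.
An \emph{MWIS-circuit} of $G$ is a tropical circuit with variables $V(G)$ that outputs the maximum weight of an independent set of $G$ for all real vertex weights.
Our lower bounds use only the following property of these circuits.

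\begin{lemma}[{\cite[Lemmas 10 and 15]{Kor21}}]\label{lem:decomp}
Suppose that $G$ has an MWIS-circuit with $\tau$ gates, and let $X\subseteq V(G)$ with $|X|\ge2$.
There is a collection of at most $\tau$ $X$-balanced separations $(A_i,S_i,B_i)$ of $G$ such that every independent set of $G$ is disjoint from some $S_i$.
\end{lemma}

In~\cite{Kor21} this is phrased as writing an MWIS-polynomial of $G$ as a tropical sum of $\tau$ products $g_i\cdot h_i$.
The sets $A_i$ and $B_i$ consist of the variables of $g_i$ and $h_i$.

\subsection{Sparse Graphs}
We recall two extremal results.
An $n$-vertex graph with no $K_h$ topological minor has $O(h^2n)$ edges~\cite{BT98,KS96}, and one with no $K_h$ minor has $O(h\sqrt{\log h}\cdot n)$ edges~\cite{Kos84,Tho84}.

\begin{lemma}\label{lem:classes}
Let $G$ be a graph, $h\ge2$, and $d,q\ge1$.
\begin{enumerate}
\item If $G$ has no $K_h$ topological minor, then it is $(h,O(h^2))$-sparse.
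\item If $G$ has no $K_h$ minor, then it is $(O(h\sqrt{\log h}),1)$-sparse.
\item If no two vertices of degree at least $3$ are adjacent in $G$, then it is $(3,2)$-sparse.
\item If $G$ has maximum degree at most $d$, then it is $(q,\lceil d/q\rceil)$-sparse.
\end{enumerate}
\end{lemma}
\begin{proof}
In each case, let $\PP$ be a family of disjoint paths of $G\setminus Z$, each with at least the stated number of neighbors in $Z$.

For (1), start with the edgeless graph $F$ on $Z$ and process the paths one at a time.
Each processed path will represent its own edge of $F$, whose two ends are neighbors of the path.
Hence $F$ is always a topological minor of $G$ and contains no $K_h$.
The next path has $h$ neighbors in $Z$, so two of them are non-adjacent in $F$, and we add the edge between them.
In the end $F$ has $|\PP|$ edges and no $K_h$ topological minor, so $|\PP|=O(h^2|Z|)$.

For (2), let $a=O(h\sqrt{\log h})$ be an integer such that $K_h$-minor-free graphs have at most $a$ edges per vertex, and take $q=2a$.
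Contracting each path to a vertex gives $2a|\PP|\le a(|\PP|+|Z|)$, so $|\PP|\le|Z|$.

For (3), the vertices of a path that have degree at most $2$ in $G$ have at most two neighbors outside the path in total.
Thus each path in $\PP$ contains a vertex of degree at least $3$ with a neighbor $z\in Z$.
Such a vertex $z$ has degree at most $2$, so it is adjacent to at most two of the paths.

For (4), counting the edges that leave $Z$ gives $q|\PP|\le d|Z|$.
\end{proof}

\begin{lemma}\label{lem:degeneracy}
Every $(q,\rho)$-sparse graph is $16q\rho$-degenerate.
\end{lemma}
\begin{proof}
Suppose that a non-empty set $U$ induces a graph with minimum degree more than $16q\rho$.
Put each vertex of $U$ into $Z$ independently with probability $1/(4\rho)$.
For $v\in U$, the number of neighbors of $v$ in $Z$ has mean $\mu\ge4q$ and variance at most $\mu$.
By Chebyshev's inequality it is less than $q$ with probability at most $16/(9\mu)\le4/9$.
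Independently of this, $v\notin Z$ with probability at least $3/4$.
The expected number of vertices of $U\setminus Z$ with at least $q$ neighbors in $Z$ is therefore at least $5|U|/12$, while $\rho\,\Ex|Z|=|U|/4$.
For some outcome these vertices, viewed as one-vertex paths, violate sparsity.
\end{proof}

\subsection{Hitting Vertex Sets That Are Hard to Dominate}
The next lemma takes the place of the Local Lemma argument of~\cite{Kor21}.
The colors in it are needed only for induced minors, and for Theorem~\ref{the:main} one may take $\chi=1$.

\begin{lemma}\label{lem:hitting}
Let $d,\chi,\ell$ be positive integers and $H$ a $d$-degenerate graph.
Let $\F$ be a family of at most $2^{\ell-1}$ pairs $(S,c)$, where $S\subseteq V(H)$ and $c:S\to[\chi]$.
Suppose that
\[
|S\setminus N[J]|>5d\chi\ell
\]
for all $(S,c)\in\F$ and all $J\subseteq V(H)$ with $|J|\le2\ell$.
Then there are an independent set $I$ of $H$ and a function $\lambda:I\to[\chi]$ such that for every $(S,c)\in\F$, some $v\in S\cap I$ has $\lambda(v)=c(v)$.
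\end{lemma}
\begin{proof}
Orient $H$ with out-degrees at most $d$.
Give the vertices independent random labels $\lambda(v)\in\{0,1,\ldots,\chi\}$, where each non-zero label has probability $1/(2d\chi)$.
Call a vertex \emph{active} if its label is non-zero, which has probability $1/(2d)$.
Let $I$ be the set of active vertices with no active out-neighbor.
This set is independent.

Fix $(S,c)\in\F$.
We look for a suitable vertex by asking questions about the labels.
We maintain the set $T$ of vertices asked about and a set $J\subseteq T$, both initially empty.
A \emph{round} goes as follows.
\begin{enumerate}
\item Take the first vertex $v$ of $S\setminus(T\cup N[J])$ in some fixed order, and ask whether $\lambda(v)=c(v)$.
If not, the round ends.
Otherwise we call the round a \emph{trial} and continue.
\item Ask of the out-neighbors of $v$, one at a time, whether they are active.
As soon as an active one $u$ is found, add $u$ and $v$ to $J$ and end the round; the trial has \emph{failed}.
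If none is active, the trial \emph{succeeds}.
\end{enumerate}
We stop at the first success, or when $4d\chi\ell$ rounds or $\ell$ trials have been completed.
At all times $|J|\le2\ell$ and $|T|\le4d\chi\ell+d\ell\le5d\chi\ell$, so the vertex $v$ in the first step always exists.
A success gives $v\in S\cap I$ with $\lambda(v)=c(v)$.

Condition on all answers received before a given round.
Each question concerns one vertex, so the labels are still independent.
The label of $v$ has its original distribution because $v\notin T$, so the round is a trial with probability $1/(2d\chi)$.
A vertex outside $J$ has received only negative answers.
These rule out only non-zero labels, so the vertex is active with probability at most $1/(2d)$.
As $v\notin N[J]$, all out-neighbors of $v$ are outside $J$.
Hence a trial succeeds with probability at least $1/2$, and a round succeeds with probability at least $1/(4d\chi)$.

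The probability of stopping without a success is thus at most
\[
2^{-\ell}+\Bigl(1-\frac1{4d\chi}\Bigr)^{4d\chi\ell}\le2^{-\ell}+e^{-\ell}<2^{1-\ell}.
\]
A union bound over $\F$ completes the proof.
\end{proof}

\section{Treewidth and MWIS-Circuits}\label{sec:tw}
In this section we prove Theorems~\ref{the:main} and~\ref{the:minor} by a common argument.
We say that an induced minor model is \emph{$\chi$-colorable} if the subgraph induced by each cluster has a proper coloring with $\chi$ colors.

We first show that a small circuit provides almost dominated separators, even when a prescribed set $Z$ may not be used for dominating.

\begin{lemma}\label{lem:dominated}
Let $d,\chi,\ell$ be positive integers.
Suppose that $G$ has an MWIS-circuit with at most $2^{\ell-1}$ gates and contains a $\chi$-colorable induced minor model of a $d$-degenerate graph $H$.
For all $X,Z\subseteq V(H)$ with $|X|\ge2$, there are an $X$-balanced separation $(A,S,B)$ of $H$ and sets $J,T\subseteq V(H)\setminus Z$ with
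\[
S\subseteq Z\cup T\cup N[J],\qquad |J|\le2\ell,\qquad |T|\le5d\chi\ell.
\]
\end{lemma}
\begin{proof}
Let $f$ be the model, and fix a proper coloring of each cluster with colors from $[\chi]$.
Form $X'$ by choosing one vertex from $f(x)$ for each $x\in X$.
Let $(A_i',S_i',B_i')$ be the $X'$-balanced separations of $G$ given by Lemma~\ref{lem:decomp}, and define
\[
A_i=\{v: f(v)\subseteq A_i'\},\qquad S_i=\{v: f(v)\cap S_i'\ne\emptyset\},\qquad B_i=\{v: f(v)\subseteq B_i'\}.
\]
Clusters are connected, so these three sets partition $V(H)$, and they form an $X$-balanced separation of $H$.
For $v\in S_i\setminus Z$, let $c_i(v)$ be the color of some vertex of $f(v)\cap S_i'$.

Suppose that none of these separations satisfies the conclusion.
Then Lemma~\ref{lem:hitting} applies to the graph $H\setminus Z$ and the pairs $(S_i\setminus Z,c_i)$, and gives $I$ and $\lambda$.
For each $v\in I$, take all vertices of $f(v)$ with color $\lambda(v)$.
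The resulting set is independent in $G$, because the colorings are proper and the model is induced.
It intersects every $S_i'$, contradicting Lemma~\ref{lem:decomp}.
\end{proof}

Different separations may split $X$ in unrelated ways.
The next lemma finds two large subsets of $X$ that are nevertheless far from each other.

\begin{lemma}\label{lem:far}
Let $r,m\ge1$, let $X$ be a set of $48r$ vertices of a graph $H$, and let $(A_i,S_i,B_i)$ for $i\in[m]$ be $X$-balanced separations of $H$.
There are disjoint sets $X_1,X_2\subseteq X$ of size $r$ such that every path from $X_1$ to $X_2$ intersects $S_i$ for at least $\sqrt m/3$ indices $i$.
\end{lemma}
\begin{proof}
By balance, for each $i$ we can choose $L_i$ with $A_i\cap X\subseteq L_i\subseteq X\setminus B_i$ and $16r\le|L_i|\le32r$.
For $x,y\in X$, let $D(x,y)$ be the set of indices $i$ such that $L_i$ contains exactly one of $x$ and $y$.
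If $i\in D(x,y)$, then one of the two vertices is in $A_i\cup S_i$ and the other is in $B_i\cup S_i$, so every path between them intersects $S_i$.

Choose signs $\varepsilon_1,\ldots,\varepsilon_m\in\{-1,1\}$ and vertices $x,y\in X$ uniformly and independently.
Let $\phi(z)=\sum_{i:z\in L_i}\varepsilon_i$ for $z\in X$, and let $W=\phi(x)-\phi(y)$.
Given $x$ and $y$, the variable $W$ is a sum of $|D(x,y)|$ independent uniform signs.
Each index lies in $D(x,y)$ with probability at least $2\cdot\frac13\cdot\frac23=\frac49$, so
\[
\mu:=\Ex W^2=\Ex|D(x,y)|\ge\frac{4m}9\qquad\text{and}\qquad \Ex W^4\le3\,\Ex|D(x,y)|^2\le3m\mu.
\]
By the Paley--Zygmund inequality,
\[
\Pr\bigl[|W|\ge\sqrt m/3\bigr]\ge\Pr\bigl[W^2\ge\mu/4\bigr]\ge\frac9{16}\cdot\frac{\mu^2}{3m\mu}\ge\frac1{12}.
\]
Fix signs for which at least $1/12$ of the ordered pairs $(x,y)$ have $|\phi(x)-\phi(y)|\ge\sqrt m/3$.

Sort $X$ by $\phi$, and let $X_1$ and $X_2$ be the first $r$ and the last $r$ vertices.
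The fraction of pairs with a member in $X_1\cup X_2$ is $1-(23/24)^2<1/12$.
So there are two vertices of $X\setminus(X_1\cup X_2)$ whose values differ by at least $\sqrt m/3$.
Consequently $|D(x,y)|\ge\phi(y)-\phi(x)\ge\sqrt m/3$ for all $x\in X_1$ and $y\in X_2$.
\end{proof}

\subsection{Proof of Theorem~\ref{the:main}}
Theorem~\ref{the:main} is the case of the following lemma in which $H=G$, the clusters are single vertices, and $\chi=1$.

\begin{lemma}\label{lem:general}
Let $H$ be a $(q,\rho)$-sparse graph with treewidth $w$, and let $G$ contain a $\chi$-colorable induced minor model of $H$.
Every MWIS-circuit of $G$ has $2^{\Omega(w/(\chi q^2\rho))}$ gates.
\end{lemma}
\begin{proof}
We may assume $w\ge1$.
Consider an MWIS-circuit of $G$ with $\tau$ gates.
Then $\tau\ge2$, and $\ell=\lceil\log\tau\rceil+1$ satisfies $\ell\le3\log\tau$.
Let $r=\lfloor(w+1)/48\rfloor$.
We show that $r\le3024\chi q^2\rho\ell$, which gives $w=O(\chi q^2\rho\log\tau)$, as required.

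Assume $r\ge1$, and use Lemma~\ref{lem:linked} to get a well-linked set $X$ of $H$ with size $48r$.
By Lemma~\ref{lem:degeneracy}, $H$ is $16q\rho$-degenerate.
Let $m=36q^2$.
For $i=1,\ldots,m$ in turn, apply Lemma~\ref{lem:dominated} to $X$ with the forbidden set $J_1\cup\cdots\cup J_{i-1}$.
This gives an $X$-balanced separation $(A_i,S_i,B_i)$ and sets $J_i$ and $T_i$.
The sets $J_i$ are pairwise disjoint, and their union $Z$ satisfies
\[
S_i\subseteq Z\cup T_i\cup N(J_i),\qquad|Z|\le72q^2\ell,\qquad|T_i|\le80\chi q\rho\ell.
\]

Let $X_1$ and $X_2$ be given by Lemma~\ref{lem:far}.
Because $X$ is well-linked, there are $r$ disjoint paths from $X_1$ to $X_2$, and by taking shortcuts we may assume that they are induced.
Each of them intersects $S_i$ for at least $\sqrt m/3=2q$ indices $i$.
We count the paths in three groups.
\begin{enumerate}
\item At most $|Z|$ paths intersect $Z$.
\item At most $\frac1q\sum_i|T_i|\le2880\chi q^2\rho\ell$ paths intersect $T_i$ for $q$ or more indices $i$.
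\item Each remaining path lies in $H\setminus Z$ and intersects $N(J_i)$ for at least $q$ indices $i$.
As the sets $J_i$ are disjoint, it has at least $q$ distinct neighbors in $Z$.
By sparsity there are at most $\rho|Z|$ such paths.
\end{enumerate}
In total, $r\le(1+\rho)\cdot72q^2\ell+2880\chi q^2\rho\ell\le3024\chi q^2\rho\ell$.
\end{proof}

\subsection{Proof of Theorem~\ref{the:minor}}
It remains to bound the number of colors needed for the clusters.

\begin{lemma}[{\cite[Lemma 17]{Kor21}}]\label{lem:cluster}
If a graph $H$ with maximum degree $d$ is an induced minor of $G$, then it has an induced minor model in $G$ in which every cluster induces a graph of maximum degree at most $d$.
\end{lemma}

Such a model is $(d+1)$-colorable, and $H$ is $(1,d)$-sparse by Lemma~\ref{lem:classes}.
Lemma~\ref{lem:general} now gives the bound $2^{\Omega(w/(d(d+1)))}$, which proves Theorem~\ref{the:minor}.

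\section{Degeneracy and MWIS-Circuits}\label{sec:degen}
In this section we prove Theorem~\ref{the:degen}.
Let $D_w$ consist of $w$ disjoint paths $v_{a,1},\ldots,v_{a,w}$, one for each $a\in[w]$, and of vertices $u_1,\ldots,u_w$, where $u_i$ is adjacent to $v_{1,i},\ldots,v_{w,i}$.
We call $\{v_{1,i},\ldots,v_{w,i},u_i\}$ the $i$th \emph{column}.
Selecting $u_i$ cuts all of the paths at once, and the circuit takes advantage of this.

\begin{proposition}
The graph $D_w$ is $2$-degenerate, has treewidth at least $w$, and has an MWIS-circuit with $O(w^3)$ gates.
\end{proposition}
\begin{proof}
Delete the columns from left to right, removing $u_i$ last within its column.
Each vertex has at most two remaining neighbors when it is deleted, so $D_w$ is $2$-degenerate.
Contracting the paths gives $K_{w,w}$, which has treewidth $w$.

We identify vertices with their weights.
For $0\le i\le j\le w+1$, let $p_a(i,j)$ be the maximum weight of an independent set of the path $v_{a,i+1},\ldots,v_{a,j-1}$.
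It equals $0$ if $j\le i+1$, and otherwise
\[
p_a(i,j)=\max\bigl(p_a(i,j-1),\;p_a(i,j-2)+v_{a,j-1}\bigr).
\]
Add an isolated vertex $u_{w+1}$ of constant weight $0$ as a last column.
For $j\in[w+1]$, let $F(j)$ be the maximum weight of an independent set that contains $u_j$ and lies in the first $j$ columns, and let $F(0)=0$.
Consider such a set, and let $i<j$ be the largest index for which it contains $u_i$, with $i=0$ if there is none.
The set has no path vertex in columns $i$ and $j$, and between these columns it is an arbitrary independent set of $w$ mutually non-adjacent subpaths.
Therefore
\[
F(j)=u_j+\max_{0\le i<j}\Bigl(F(i)+\sum_{a\in[w]}p_a(i,j)\Bigr).
\]
The two recurrences compute the optimum $F(w+1)$ with $O(w^3)$ gates.
\end{proof}

\section{Optimality of Theorems~\ref{the:main} and~\ref{the:minor}}\label{sec:opt}

\subsection{Sparse Graphs}
For all $w$ and $d$ there is a graph with treewidth $\Omega(w)$, maximum degree $O(d)$, and an MWIS-circuit with $d2^{O(w/d)}$ gates~\cite[Section 5]{Kor21}.
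For $d=q\rho$ it is $(q,O(\rho))$-sparse by Lemma~\ref{lem:classes}.
Hence the exponent in Theorem~\ref{the:main} is optimal in $w$ and $\rho$, and can be improved by at most a factor $O(q)$.

The graph $K_{w,w}$ has treewidth $w$ and an MWIS-circuit with $O(w)$ gates.
A subdivision of $K_h$ in it has at least $h/2$ branch vertices on one side, and each pair of them uses its own vertex of the other side.
So $K_{w,w}$ excludes $K_h$ as a topological minor for some $h=O(\sqrt w)$, and $h^4$ in Corollary~\ref{cor:classes} cannot be replaced by $o(h^2/\log h)$.

We next show that Theorem~\ref{the:main} cannot be obtained by passing to an induced minor of bounded degree.
Let $R_n$ be the $n$-dimensional hypercube with each edge subdivided once.
Its treewidth is $w=\Theta(2^n/\sqrt n)$~\cite{CK06}, and its MWIS-circuits have $2^{\Omega(w)}$ gates by Corollary~\ref{cor:classes}.

\begin{proposition}
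Every minor of $R_n$ with maximum degree $d\ge1$ has treewidth $O(d2^n/n)$, which is $O(dw/\sqrt{\log w})$.
\end{proposition}
\begin{proof}
Let $H$ be such a minor, and let $F$ be a minimal subgraph of $R_n$ having $H$ as a minor.
Then $F$ consists of one tree for each vertex of $H$ and one connecting edge for each edge of $H$.
Every leaf of a tree with more than one vertex is incident to a connecting edge, so $F$ has maximum degree at most $d$.

In a subcube of dimension $s\ge1$, at most $d2^{s-1}$ hypercube edges have both of their halves in $F$.
Some direction contains at most $d2^{s-1}/s$ of them, and deleting their subdivision vertices separates the two halves of the subcube in $F$.
Recursing until only stars remain shows that $F$ has treewidth at most $1+\sum_{s=1}^nd2^{s-1}/s=O(d2^n/n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{the:tight}}
We use the robust form of Talagrand's isoperimetric inequality.
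An edge of the hypercube is \emph{sensitive} for a Boolean function if the function takes different values at its two ends.

\begin{lemma}[{\cite{KMS18}, see also~\cite[Section 1.3]{EKLM25}}]\label{lem:talagrand}
Let $g:\{0,1\}^m\to\{0,1\}$ take each value on at least a quarter of the points.
Assign each sensitive edge to one of its ends, and let $s(x)$ be the number of edges assigned to $x$.
Then $\sum_x\sqrt{s(x)}=\Omega(2^m)$.
\end{lemma}

Let $m=d^2$, and identify the $m$ coordinates with the pairs $(a,b)\in\mathbb Z_d^2$.
A \emph{line} is a set of coordinates obtained by fixing the value of $a$, of $b$, or of $a+b$.
There are $3d$ lines, each of size $d$.
Every coordinate lies on three lines, and two distinct lines share at most one coordinate.
For $x\in\{0,1\}^m$, let $x^j$ denote $x$ with coordinate $j$ flipped.

The graph $G_d$ has a vertex $(x,L,t,j)$ for each $x\in\{0,1\}^m$, line $L$, $t\in[d]$, and $j\in L$.
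Its edges are of two kinds:
\begin{enumerate}
\item distinct vertices $(x,L,t,j)$ and $(x,L',t',j')$ are adjacent if $L=L'$ or $t=t'$, and
\item $(x,L,t,j)$ is adjacent to $(x^j,L,t,j)$.
\end{enumerate}
Let $H_d$ be the induced minor obtained by contracting each clique $\{(x,L,t,j):j\in L\}$ into a vertex $(x,L,t)$.
Every vertex of $H_d$ has degree $(d-1)+(3d-1)+d<5d$.
Since $m=d^2$, the next two lemmas together prove Theorem~\ref{the:tight}.

\begin{lemma}
The treewidth of $H_d$ is $\Omega(d2^m)$.
\end{lemma}
\begin{proof}
Let $n=3d^22^m$ be the number of vertices of $H_d$, and let $(A,S,B)$ be a $V(H_d)$-balanced separation.
It suffices to show that $|S|=\Omega(d2^m)$, so we may assume $|S|\le n/36$.

Call a pair $(x,L)$ \emph{heavy} if at least $d/2$ of the $d$ vertices $(x,L,t)$ are in $S$, and \emph{light} otherwise.
There are at most $2|S|/d$ heavy pairs.
The vertices of a light pair outside $S$ form a non-empty clique, so they lie all in $A$ or all in $B$.
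We call this set the \emph{side} of the pair.
For any two light pairs there is a value of $t$ for which both corresponding vertices avoid $S$.
Hence light pairs $(x,L)$ and $(x,L')$ have the same side, and so do light pairs $(x,L)$ and $(x^j,L)$ with $j\in L$.

Let $g(x)=1$ if some light pair $(x,L)$ has side $A$, and $g(x)=0$ otherwise.
A light pair $(x,L)$ then has side $A$ exactly when $g(x)=1$.
Every vertex $(x,L,t)$ with $g(x)=1$ is in $A$, is in $S$, or belongs to a heavy pair.
So there are at most $2n/3+3|S|\le3n/4$ such vertices.
The same holds for $g(x)=0$ with $B$ in place of $A$, and thus $g$ takes each value on at least a quarter of the points.

Consider a sensitive edge $\{x,x^j\}$.
For each of the three lines $L$ through $j$, at least one of $(x,L)$ and $(x^j,L)$ is heavy.
Therefore one end of the edge forms heavy pairs with two of these lines, and we assign the edge to that end.
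Let $k(x)$ be the number of heavy pairs containing $x$.
Two lines determine at most one coordinate, so $s(x)\le k(x)^2$.
By Lemma~\ref{lem:talagrand},
\[
\frac{2|S|}d\ge\sum_xk(x)\ge\sum_x\sqrt{s(x)}=\Omega(2^m).\qedhere
\]
\end{proof}

\begin{lemma}
The graph $G_d$ has an MWIS-circuit with $2^{O(2^m(\log d)/d)}$ gates.
\end{lemma}
\begin{proof}
We say that $(x,L,t,j)$ lies \emph{over} $x$.
Let $M_s$ be the least number such that $G_d[U]$ has an MWIS-circuit with at most $M_s$ gates whenever $U$ lies over a subcube of dimension $s$.
There are $3d^3$ vertices over each point, and an independent set contains at most $d$ of them, one for each $t$.
Enumerating the independent sets gives $\log M_0=O(d\log d)$.

Now let $U$ lie over a subcube of dimension $s\ge1$.
For each of the $s$ free coordinates $j$, let $U_j$ consist of the vertices of $U$ with last entry $j$, and note that $|U_j|\le3d2^s$.
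An independent set of $G_d[U]$ has at most $d2^s$ vertices, so it meets some $U_j$ in at most $d2^s/s$ vertices.
The optimum for $G_d[U]$ is therefore the maximum, over all free $j$ and all independent sets $Y\subseteq U_j$ with $|Y|\le d2^s/s$, of the weight of $Y$ plus the optimum for
\[
G_d[U\setminus(U_j\cup N(Y))].
\]
This graph has no edge in direction $j$, so it is the disjoint union of two graphs lying over subcubes of dimension $s-1$.
For each $j$ there are at most $(3es)^{d2^s/s}$ choices of $Y$, and hence
\[
M_s\le s\,(3es)^{d2^s/s}\bigl(2M_{s-1}+O(d2^s)\bigr).
\]
Taking logarithms gives $\log M_s\le\log M_{s-1}+O(d2^s\log(2s)/s)$.
Summing over $s$, we obtain $\log M_m=O(d2^m(\log m)/m)=O(2^m(\log d)/d)$.
\end{proof}

\section{Conclusions and Future Work}\label{sec:disc}
We showed that treewidth determines the size of optimal MWIS-circuits up to a polynomial in every class that excludes a topological minor, and that this fails for $2$-degenerate graphs.
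We also determined the exponent of the induced minor bound up to a factor $\log d$.

The dependence on the excluded graph remains open.
For topological minors, the best denominator lies between $h^2/\log h$ and $h^4$, up to constant factors.
One source of loss is the square root in Lemma~\ref{lem:far}, and we do not know whether $q^2$ can be replaced by $q$ in Theorem~\ref{the:main}.

Our results also do not extend the lower bound of~\cite{Kor21} for MWIS-formulas in terms of treedepth.
Lemma~\ref{lem:hitting} is available in that setting, but the second step of our proof needs a well-linked set, and we know of no comparable witness for treedepth.
It would be interesting to know whether MWIS-formulas of graphs with treedepth $t$ that exclude a fixed topological minor need $2^{\Omega(t)}$ gates.

\end{document}
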